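\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathcal{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}

\title{Cyclically covering subspaces of $\F_q^n$\\ with asymptotically optimal codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a prime power $q$, let $h_q(n)$ be the largest codimension of a subspace of $\F_q^n$ whose cyclic shifts cover $\F_q^n$. Cameron, Ellis and Raynaud showed that $h_q(n)\le\lfloor\log_q n\rfloor$, with equality for $n=q^d-1$ and for certain geometric series. We prove that $h_q(n)=(1-o(1))\log_q n$ for \emph{every} divisor $n$ of $q^d-1$ with $n\ge\exp(d^{1-\varepsilon})$, where $\varepsilon>0$ depends only on $q$. For $n=(q^d-1)/c$, we reduce the error to $\log_q\log(2c)+O(1)$ under a non-concentration condition on subfields. When $c\log c$ is at most a small multiple of $d$, we determine $h_2(n)$ exactly and $h_q(n)$ to within one. Finally, we show that the natural extension of our lower bound to all $n$ is false for all but finitely many primes $q$.
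\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $\sigma:\F_q^n\to\F_q^n$ be the cyclic shift $(x_1,\ldots,x_n)\mapsto(x_n,x_1,\ldots,x_{n-1})$. A subspace $U\le\F_q^n$ is \emph{cyclically covering} if every vector lies in $\sigma^i(U)$ for some $i$. We write $h_q(n)$ for the largest codimension of such a subspace. This function was introduced by Cameron, Ellis and Raynaud \cite{CER}, in connection with Isbell's conjecture. Counting vectors gives
\begin{equation}\label{eq:upper}
h_q(n)\le\lfloor\log_q n\rfloor,
\end{equation}
and our aim is to understand when this is close to the truth. Throughout, $n$ is coprime to $q$, unmarked logarithms are to base $2$, and
\[
d=\ord_n(q),\qquad c=(q^d-1)/n.
\]

The main theorem of \cite{CER} is that equality holds in (\ref{eq:upper}) when $c=1$. The same paper obtains equality for $n=(q^{km}-1)/(q^k-1)$ when $\gcd(m,q^k-1)=1$. For general $c$ its method gives $h_q(n)\ge d-c$, which says nothing once $c\ge d$.

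Several further cases have since been treated. Sun, Ma and Zeng \cite{SMZ} proved equality for $q=2$ and $c=3$. Their subfield construction gives $h_q(n)\ge d-\ord_c(q)$ when $c>1$ and $\gcd(n,c)=1$. Li, Yuan, Li and Zeng \cite{LYLZ} proved equality when $c$ is coprime to $(q^d-1)/(q-1)$. Li and Yuan \cite{LY} weakened the hypothesis $\gcd(m,q^k-1)=1$ to $\gcd(m,q-1)=1$, provided $k$ is prime or $m$ is large in terms of $q^k$. Wang and Shi \cite{WS} gave a lower bound in terms of support weight distributions. Aaronson, Groenland and Johnston \cite{AGJ} showed that $h_q(mn)\ge h_q(m)+h_q(n)$. They also showed that $h_2(\ell)=2$ for primes $\ell>3$ with primitive root $2$, so (\ref{eq:upper}) can be far from sharp when $d$ is large.

The known cases of equality all use some special arithmetic form of $n$. We show that, asymptotically, no such form is needed. There is $\kappa=\kappa(q)>0$ such that, for large $n$,
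\[
h_q(n)\ge\log_q n-(\log n)^{1-\kappa}\qquad\text{whenever}\qquad d\le(\log n)^{1+\kappa}
\]
(Theorem \ref{thm:main}). Here $c$ may exceed every fixed power of $n$. Theorem \ref{thm:loglog} reduces the error to $\log_q\log(2c)+O(1)$ under a condition on subfields, and Theorem \ref{thm:exact} gives exact values when $c\log c$ is at most a small multiple of $d$.

Section 2 contains two simple lemmas, and Section 3 contains the main results. An auxiliary character sum estimate is proved in Section 4. In Section 5 we show that $h_q(n)$ can vanish with $n/d$ arbitrarily large, which rules out the most natural extension of our bounds to all $n$.

\section{Two simple lemmas}

As in \cite{CER}, we work inside a single irreducible component of $\F_q^n$.

\begin{lemma}\label{lem:reduce}
Let $F$ be a finite extension of $\F_q$, and let $H\le F^*$ have order dividing $n$, with $F=\F_q(H)$. If an $\F_q$-subspace $U\le F$ meets every coset of $H$ in $F^*$, then $h_q(n)\ge\codim U$.
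\end{lemma}

\begin{proof}
Let $\omega$ generate $H$. The map $\F_q^n\to F$, $x\mapsto\sum_i x_i\omega^i$, is onto and turns $\sigma$ into multiplication by $\omega$. So the preimage of $U$ is cyclically covering, and it has the same codimension as $U$.
\end{proof}

The \emph{bias} of a non-empty subset $T$ of a finite vector space is $\beta(T)=\max_{\chi\ne1}|\E_{t\in T}\chi(t)|$, where $\chi$ runs over additive characters. The next lemma says that a random subspace is very unlikely to miss a set of small bias. Choosing the subspace in two stages is an idea from linear hashing \cite{ADMPT}.

\begin{lemma}\label{lem:random}
Let $T$ be a subset of a finite $\F_q$-space $V$. Let $k\ge0$ and $y\ge1$ be integers with $\beta(T)\le q^{-y}$ and $|T|\ge q^{k+2y}$. Then a uniformly random subspace of codimension $k$ is disjoint from $T$ with probability at most $4q^{-y(y-1)}$.
\end{lemma}

\begin{proof}
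Fix a non-trivial additive character $\chi$ of $\F_q$. For a linear form $\ell\neq0$ on $V$, put $f(\ell)=|\E_{t\in T}\chi(\ell(t))|^2$, and put $f(0)=0$. Then $f\le q^{-2y}$, and by Parseval's identity the mean of $f$ is at most $1/|T|$.

Choose linear forms $\ell_1,\ldots,\ell_{k+y}$ independently and uniformly. Let $W$ be their common kernel, and let $Z=\sum_{a\in\F_q^{k+y}}f(\sum_i a_i\ell_i)$. Two independent uniform elements of $T$ agree modulo $W$ with probability at most $(1+Z)/|V/W|$. By the Cauchy--Schwarz inequality, $T+W$ has density at least $1/(1+Z)\ge1-Z$ in $V$.

Expand $Z^y$ as a sum over sequences of $y$ vectors $a$. When a vector lies in the span of its predecessors (at most $q^y$ choices), bound its factor by $q^{-2y}$. The remaining factors are independent. Hence
\[
\E Z^y\le\bigl(q^yq^{-2y}+q^{k+y}/|T|\bigr)^y\le q^{-y(y-1)}.
\]
Now adjoin $y$ independent uniform vectors to $W$. If the resulting subspace misses $T$, then none of these vectors lies in $T+W$. This has probability at most $\E Z^y$.

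Finally, condition on the $\ell_i$ being linearly independent, an event of probability greater than $1/4$. The subspace then has codimension at least $k$, and we enlarge it uniformly at random to codimension exactly $k$. Its distribution is $\mathrm{GL}(V)$-invariant, hence uniform.
\end{proof}

\section{The main results}

We begin with the asymptotic result.

\begin{theorem}\label{thm:main}
For each prime power $q$ there is $\kappa>0$ such that, for all sufficiently large $n$ coprime to $q$ with $\ord_n(q)\le(\log n)^{1+\kappa}$,
\[
\log_q n-(\log n)^{1-\kappa}\le h_q(n)\le\log_q n.
\]
\end{theorem}

For example, the theorem applies to the cyclotomic values $n=\Phi_m(q)$ for all large $m$, since these have $d\le m$ and $\log n=\Omega(m/\log\log m)$.

The proof needs a bound on the bias of a multiplicative subgroup. For an integer $K\ge2$ and a finite field $F$, call $H\le F^*$ \emph{$K$-spread} if
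\[
|H|\ge|F|^{1/K}\,|H\cap F'|\quad\text{for every proper subfield $F'$ of $F$.}
\]

\begin{proposition}\label{prop:gauss}
For each prime $p$ there is an integer $C_p\ge1$ with the following property. If $|F|=p^D$, $D\ge K^{C_p}$, and $H\le F^*$ is $K$-spread, then $\beta(H)\le|F|^{-1/K^{C_p}}$.
\end{proposition}

For fixed $K$, a power saving of this kind is a theorem of Bourgain and Chang \cite{BC}. We need polynomial dependence on $K$, so we supply a proof in Section 4.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is (\ref{eq:upper}). Put $L=\log n$, $\kappa=1/(16C_p)$ and $\Lambda=L^{1-2\kappa}$. Write $q^d=p^{D_0}$, so that $D_0=O_q(L^{1+\kappa})$, and let $H_0\le\F_{q^d}^*$ have order $n$. Choose a subfield $E\subseteq\F_{q^d}$, of order $p^D$ say, to maximise
\[
\log_p|H_0\cap E|-\Lambda\log D,
\]
and let $H=H_0\cap E$.

Comparing $E$ with $\F_{q^d}$ gives $\log_p|H|\ge\log_p n-\Lambda\log D_0$. In particular, $D=\Omega_q(L)$. Comparing $E$ with a proper subfield $E'$ gives $|H|\ge p^\Lambda|H\cap E'|$. Thus $H$ generates $E$, and is $K$-spread in $E$ for some $K\le L^{4\kappa}$. By Proposition \ref{prop:gauss}, the bias of $H$ in $E$ is at most $p^{-D/L^{1/4}}$. For large $n$ this is at most $q^{-y}$, where $y=\lceil\sqrt{D_0}\rceil+2$.

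Let $F=\F_q(H)$, the compositum of $E$ and $\F_q$. Write $E\cap\F_q=\F_r$ and $q=r^j$. Put $k=\lfloor\log_q|H|\rfloor-2y$, and let $\phi:F\to\F_q^k$ be a uniformly random $\F_q$-linear map.

An $\F_r$-basis of $E$ is an $\F_q$-basis of $F$. So, for each $x\in F^*$, the map $t\mapsto\phi(xt)$ is a uniformly random $\F_r$-linear map from $E$ to $\F_q^k\cong\F_r^{jk}$. Its kernel contains a uniformly random $\F_r$-subspace of codimension $jk$. By Lemma \ref{lem:random}, applied over $\F_r$,
\[
\Pr(\ker\phi\cap xH=\emptyset)\le4p^{-y(y-1)}\le4p^{-D_0-5}\le\frac1{8|F|}.
\]
Since $\phi$ is onto with probability greater than $1/4$, some surjective $\phi$ has a kernel meeting every coset of $H$. By Lemma \ref{lem:reduce},
\[
h_q(n)\ge k\ge\log_q n-\Lambda\log D_0-2y-1\ge\log_q n-L^{1-\kappa}
\]
for large $n$.
\end{proof}

When subfields do not interfere, the error is far smaller.

\begin{theorem}\label{thm:loglog}
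For each prime power $q$ there is a constant $C$ with the following property. If the subgroup of order $n$ in $\F_{q^d}^*$ is $K$-spread, then
\[
h_q(n)\ge\log_q n-\log_q\log(2c)-K^C.
\]
\end{theorem}

One can take $K=O(1/\varepsilon)$ whenever $n\ge q^{(1/2+\varepsilon)d}$, and also whenever $q$ and $n$ are prime and $n\ge q^{\varepsilon d}$.

The proof estimates a high moment, sorting its terms by rank (a device also used for linear hashing in \cite{SSV}). We first show that the span of a few random elements of a suitable set contains few elements of that set. A \emph{point} of $\F_q^r$ is a one-dimensional subspace, which we represent by any of its non-zero vectors. We write $v\cdot h=\sum_i v_ih_i$.

\begin{lemma}\label{lem:span}
Let $S$ be a non-empty set of non-zero vectors in a finite $\F_q$-space, closed under multiplication by $\F_q^*$. Suppose that $\Pr_{x\in S}(x+w\in S\cup\{0\})\le\tau$ for all $w\ne0$. For $h\in S^r$, let $N(h)$ be the number of points $v$ of $\F_q^r$ with $v\cdot h\in S$. If $a\ge0$ and $rq^r(q+1)^{r+a}\tau\le1/2$, then
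\[
\E_{h\in S^r}N(h)^a\le2(3q)^rr^a.
\]
\end{lemma}

\begin{proof}
Call an index $i$ \emph{bad} for $h$ if $h_i+w\in S\cup\{0\}$ for some non-zero $w$ in the span of $h_1,\ldots,h_{i-1}$. Call $h$ \emph{$b$-rich} if some reordering of $h$ has at least $b$ bad indices.

Richness is witnessed by pairs $(i_l,u_l)$, $1\le l\le b$, with $u_l\in\F_q^r$. Here the $i_l$ are distinct, $i_l$ lies outside the supports of $u_1,\ldots,u_l$, and
\[
u_l\cdot h\ne0,\qquad h_{i_l}+u_l\cdot h\in S\cup\{0\}.
\]
Neither $u_l\cdot h$ nor the first $l-1$ conditions involve $h_{i_l}$, so a fixed list of pairs is a witness with probability at most $\tau^b$. Hence $h$ is $b$-rich with probability at most $(rq^r\tau)^b$.

Now fix $h$, and let $\mathcal N$ be the set of points counted by $N(h)$. It spans $W_r=\F_q^r$. Given $W_i$ with $i\ge2$, spanned by points of $\mathcal N$, let $W_{i-1}$ be a hyperplane of $W_i$ containing as many points of $\mathcal N$ as possible. By maximality, $W_{i-1}$ is again spanned by points of $\mathcal N$. Let $N_i$ be the number of points of $\mathcal N$ in $W_i$. Averaging over hyperplanes gives $N_i\le(q+1)N_{i-1}$.

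Choose $v_i\in W_i\setminus W_{i-1}$ representing a point of $\mathcal N$, where $W_0=0$, and put $h'=(v_i\cdot h)_i\in S^r$. Let $b_i$ be the number of bad indices of $h'$ up to $i$. Suppose that $i$ is not bad for $h'$. Then each point of $\mathcal N$ in $W_i\setminus W_{i-1}$ has the form $v_i+u$, with $u\in W_{i-1}$ and $u\cdot h=0$. There are at most $q^{b_i}$ such $u$, because an entry of $h'$ lying in the span of its predecessors has a bad index. So $N_i\le N_{i-1}+q^{b_i}$ in this case. Since $N_1=1$, induction gives $N_i\le i(q+1)^{b_i}$ for all $i$.

Let $b(h)$ be the least integer $b\ge0$ with $N(h)\le r(q+1)^b$. If $b(h)=b$, we have shown that at least $r!$ matrices $A\in\mathrm{GL}_r(\F_q)$ make $Ah$ a $b$-rich element of $S^r$. Conversely, $N(Ah)=N(h)$, and the rows of $A^{-1}$ represent points counted by $N(Ah)$. So a given tuple $Ah$ arises from at most $(qr(q+1)^b)^r$ such pairs $(h,A)$. As $r!\ge(r/3)^r$,
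\[
\Pr(b(h)=b)\le(3q)^r\bigl(rq^r(q+1)^r\tau\bigr)^b.
\]
Multiplying by $(r(q+1)^b)^a$ and summing over $b$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:moment}
Let $F=\F_{q^d}$, and let $T\le F^*$ be a subgroup of index $t$ containing $\F_q^*$. Suppose that $\beta(T)\le q^{-d/B}$, where $B\ge2$ is an integer. Then some $\F_q$-subspace of dimension at most $\log_qt+\log_q\log(2t)+O_q(B^4)$ meets every coset of $T$.
\end{proposition}

\begin{proof}
We may assume that $t\ge2$. Let $T_1,\ldots,T_t$ be the cosets, and let $\psi:\F_q^m\to F$ be a uniformly random linear map. Put $M=(q^m-1)/(q-1)$ and $\lambda=M/t$. Let $X_i$ count the points $u$ of $\F_q^m$ with $\psi(u)\in T_i$.

With probability at least $1/2$ we have $\psi\ne0$, and then $\sum_jX_j\ge M/2$. If in addition $X_i=0$, then $\sum_j(X_i-X_j)^s\ge t(\lambda/2)^s$ for even $s$, by convexity. By Markov's inequality, the image of some $\psi$ meets every coset provided that, for some even $s\ge2$,
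\begin{equation}\label{eq:goal}
\E(X_i-X_j)^s<\frac{\lambda^s}{2^{s+1}t}\qquad\text{for all }i\ne j.
\end{equation}
Fix $i\neq j$, and write $X=X_i-X_j$, $S=T_i\cup T_j$ and $f=1_{T_i}-1_{T_j}$. Then $f$ has mean zero, and $S$ has density $\alpha\le2/t$.

By pairwise independence, $\E X^2=\alpha M\le2\lambda$. So (\ref{eq:goal}) holds with $s=2$ and $m=2\log_qt+O(1)$, which suffices if $\log t\le C_0B^4$. We therefore assume that $\log t>C_0B^4$, and take
\[
s=2\lfloor\eta B^{-2}\log t\rfloor.
\]
Here $\eta>0$ is small in terms of $q$, and $C_0$ is large in terms of $q$ and $\eta$. In particular, $s\ge8qB^2$.

\medskip\noindent\emph{Translates of $S$.}
Let $\beta=q^{-d/B}\le t^{-1/B}$ and $\rho(w)=\Pr_{x\in S}(x+w\in S)$. By Parseval's identity,
\[
\sum_w(\rho(w)-\alpha)^2=q^{-d}|S|^2\sum_{\chi\ne1}|\E_{x\in S}\chi(x)|^4\le\beta^2|S|.
\]
Since $\rho$ is constant on cosets of $T$, we get $\rho(w)\le\alpha+2\beta$ for $w\ne0$. Parseval's identity for $T$ gives $q^d\beta^2\ge q^d/|T|-1\ge q^d/|S|$, so $1/|S|\le\beta$. Thus $S$ satisfies the translation hypothesis of Lemma \ref{lem:span} with $\tau=5t^{-1/B}$. By the choice of $\eta$ and $C_0$, that lemma applies for all $r\le s$ and $a\le2Bs$.

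We also record the following. Let $h\in S^r$ be uniform, and condition on all its entries except two which lie in the support of $v$. Then
\begin{equation}\label{eq:two}
\Pr(v\cdot h\in S)\le\tau+1/|S|\le2\tau.
\end{equation}

\medskip\noindent\emph{Expanding the moment.}
Expand $X^s$ as a sum over $s$-tuples of points of $\F_q^m$. A tuple of rank $r$ is determined by the positions of its first basis, the points in those positions, and the coordinates $\mathbf v=(v^1,\ldots,v^{s-r})$ of the other points in that basis. Its term has expectation $\alpha^rI(\mathbf v)$, where
\[
I(\mathbf v)=\E_{h\in S^r}\prod_{k=1}^rf(h_k)\prod_{l=1}^{s-r}f(v^l\cdot h).
\]
Hence
\begin{equation}\label{eq:expand}
\E X^s\le2^s\sum_{r=1}^s(2\lambda)^r\Sigma_r,\qquad\text{where}\quad\Sigma_r=\sum_{\mathbf v}|I(\mathbf v)|\le\E N(h)^{s-r}\le2(3q)^ss^{s-r}.
\end{equation}

We improve the last bound when $r>3s/4$. We have $I(\mathbf v)=0$ unless the supports of the $v^l$ cover $\{1,\ldots,r\}$, so we consider only such $\mathbf v$. Go through the $v^l$ in order. Those which cover at most one new coordinate account for fewer than $s/4$ coordinates. Therefore
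\begin{equation}\label{eq:new}
\text{the $v^l$ which cover at least two new coordinates account for more than $s/2$ coordinates.}
\end{equation}
Call a point \emph{long} if its support has size at least two.

\medskip\noindent\emph{Sequences with only one distinct long point $v$.}
By (\ref{eq:new}), the support of $v$ has size greater than $s/2$. It therefore contains an index $k_0$ whose standard basis vector does not occur in $\mathbf v$. We can write $I(\mathbf v)=\E f_0(v\cdot h)\prod_{k=1}^rf_k(h_k)$, where each of $f_0,\ldots,f_r$ is $f$ or $1_S$, and $f_{k_0}=f$.

Expand $f_0$ in additive characters. The trivial character contributes zero, and each other character contributes at most $\beta^{s/2}$. So $|I(\mathbf v)|\le q^d\beta^{s/2}\le t^{-2}$. There are at most $q^r(r+1)^{s-r}\le(2q)^ss^{s-r}$ such sequences.

\medskip\noindent\emph{Sequences with at least two distinct long points.}
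Let $\mathcal A$ be the event that, for some such sequence, every $v^l\cdot h$ lies in $S$. These sequences contribute at most $\E[1_{\mathcal A}N(h)^{s-r}]$ to $\Sigma_r$.

Suppose first that the sequence contains a point $v$ with support of size at least $qB$, and let $v'$ be another long point in it. The ratio $v'_k/v_k$ takes a single value $\theta$ on some set $J$ of $B$ indices in the support of $v$. Then $v''=v'-\theta v$ is non-zero and vanishes on $J$. Given the entries of $h$ outside $J$, Fourier inversion shows that $v\cdot h$ takes each value with probability at most $q^{-d}+\beta^B=2q^{-d}$.

If $\theta=0$, then $v'\cdot h$ is determined by those entries, and (\ref{eq:two}) gives $\Pr(v\cdot h\in S,\ v'\cdot h\in S)\le4\alpha\tau$. If $\theta\ne0$, this probability is at most
\[
2\alpha\,\E\rho(\theta^{-1}v''\cdot h)\le2\alpha(\tau+1/|S|)\le4\alpha\tau.
\]

Suppose instead that every support has size less than $qB$. By (\ref{eq:new}), at least $s/(2qB)\ge4B$ of the $v^l$ cover two new coordinates. By (\ref{eq:two}), a fixed list of $4B$ such points is sent into $S$ with probability at most $(2\tau)^{4B}$. Summing over pairs and over lists,
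\[
\Pr(\mathcal A)\le4q^{2s}\alpha\tau+(2q^s\tau)^{4B}\le t^{-1-1/(2B)}.
\]
H\"older's inequality and Lemma \ref{lem:span}, with $a=8B(s-r)\le2Bs$, now give
\[
\E[1_{\mathcal A}N(h)^{s-r}]\le\Pr(\mathcal A)^{1-1/(8B)}\bigl(\E N(h)^a\bigr)^{1/(8B)}\le2(3q)^ss^{s-r}\,t^{-1-1/(4B)}.
\]

\medskip\noindent\emph{Choosing $m$.}
Substituting these bounds in (\ref{eq:expand}), we find that for $\lambda\ge s$,
\[
\E X^s\le(C_1\lambda)^s\bigl((s/\lambda)^{s/4}+t^{-1-1/(4B)}\bigr),
\]
where $C_1$ depends only on $q$. Take $m$ minimal with $\lambda\ge st^{8/s}$, so that $(s/\lambda)^{s/4}\le t^{-2}$. By the choice of $\eta$ and $C_0$ we have $4(2C_1)^s<t^{1/(4B)}$, and (\ref{eq:goal}) follows. Finally, $m\le\log_qt+\log_q\log t+O_q(B^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loglog}]
Let $H$ be the subgroup, write $q^d=p^D$, and put $B=K^{C_p}$. If $D<B$ there is nothing to prove, since $\log_qn\le D$. Otherwise $\beta(H)\le q^{-d/B}$ by Proposition \ref{prop:gauss}.

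The group $T=\F_q^*H$ is a union of cosets of $H$, so $\beta(T)\le\beta(H)$, and its index is at most $c$. An $\F_q$-subspace which meets $xT$ also meets $xH$. Proposition \ref{prop:moment} and Lemma \ref{lem:reduce} therefore give
\[
h_q(n)\ge d-\log_qc-\log_q\log(2c)-O_q(B^4),
\]
and $d-\log_qc\ge\log_qn$.
\end{proof}

In particular, the coprimality hypotheses of \cite{CER,LY} can be dropped at small cost.

\begin{corollary}
For all $k\ge1$ and $m\ge2$,
\[
k(m-1)-\log_qk-O_q(1)\le h_q\Bigl(\frac{q^{km}-1}{q^k-1}\Bigr)\le k(m-1).
\]
\end{corollary}

\begin{proof}
Here $d=km$ and $c=q^k-1$, and we check that the subgroup is $6$-spread in $F=\F_{q^d}$. If $m\ge3$, this holds because $n\ge|F|^{2/3}$. If $m=2$, then $n=q^k+1$, the subgroup has at most two elements in $\F_{q^k}$, and every other proper subfield has order at most $|F|^{1/3}$. Now apply Theorem \ref{thm:loglog} and (\ref{eq:upper}).
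\end{proof}

For small $c$, an algebraic choice of subspace does better than a random one.

\begin{theorem}\label{thm:exact}
Let $g=\gcd(n,q-1)$ and $t=cg/(q-1)$. If $2(t+1)\log_qt\le d$, then
\[
\lfloor\log_q(n/g)\rfloor\le h_q(n)\le\lfloor\log_qn\rfloor.
\]
The two bounds differ by at most one. In particular, $h_2(n)=\lfloor\log_2n\rfloor$ whenever $2(c+1)\log_2c\le d$.
\end{theorem}

\begin{proof}
Let $F=\F_{q^d}$, and let $H\le F^*$ have order $n$. The group $T=\F_q^*H$ has index $t$; let $T_1,\ldots,T_t$ be its cosets. Let $m$ be minimal with $(q^m-1)/(q-1)\ge t$. Then $q^{m-1}\le cg$, so $n/g<q^{d-m+1}$, and hence $\lfloor\log_q(n/g)\rfloor\le d-m$.

Fix an $m$-dimensional subspace $W\le F$ and non-zero, pairwise non-proportional $w_1,\ldots,w_t\in W$. The elements $a_i=w_i^{q-1}$ are distinct. For $y\in F$, the subspace
\[
U_y=\{w^q+yw:w\in W\}
\]
has dimension at most $m$ and contains each $w_i(y+a_i)$. By Lemma \ref{lem:reduce}, it suffices to find $y$ with $y+a_i\in w_i^{-1}T_i$ for all $i$.

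We detect these conditions with the multiplicative characters trivial on $T$, all taken to vanish at $0$. Weil's bound \cite[Theorem 5.41]{LN} says that $|\sum_y\prod_{i\in I}\chi_i(y+a_i)|\le(|I|-1)q^{d/2}$ when $I\ne\emptyset$ and the $\chi_i$ are non-trivial. Each additional trivial character changes such a sum by at most one. So $t^t$ times the number of suitable $y$ is at least
\[
q^d-t-(t^t-1)(t-1)q^{d/2}>q^d-t^{t+1}q^{d/2}\ge0.\qedhere
\]
\end{proof}

The case $c=1$ is the main theorem of \cite{CER}, and the case $t=1$ is the result of \cite{LYLZ} mentioned in the introduction.

\subsubsection*{Implications for Isbell's conjecture}

For $b$ coprime to $p$, let $m_p(b)$ be the least $a_0$ such that every transitive group of degree $p^ab$ with $a\ge a_0$ has a fixed-point-free element of $p$-power order. The generalised Isbell conjecture says that $m_p(b)$ is finite. By \cite[Proposition 1]{CER} we have $m_p(b)>h_p(b)$, so Theorem \ref{thm:main} yields the following.

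\begin{corollary}
For each prime $p$ there is $\kappa>0$ such that $m_p(b)\ge(1-o(1))\log_pb$ as $b\to\infty$ through integers coprime to $p$ with $\ord_b(p)\le(\log b)^{1+\kappa}$.
\end{corollary}

Larger lower bounds are known for special $b$, by work of Spiga described in \cite{CER}. The gain here is in the range of $b$.

\section{Character sums over small subgroups}

In this section we prove Proposition \ref{prop:gauss}. Throughout, $|F|=p^D$ and subspaces are taken over $\F_p$. We write $\delta(Y,Y')=\dim((Y+Y')/Y')$, and note that $\delta$ satisfies the triangle inequality. The first lemma uses a standard sum-product argument, going back to \cite{BKT}.

\begin{lemma}\label{lem:ring}
Let $X\subseteq F$ lie in no proper subfield, with $|X|\ge|F|^{1/(2K)}$. If $Y\le F$ satisfies $\delta(xY,Y)\le\Delta$ for all $x\in X$, then $\min(\dim Y,\codim Y)\le32K^3\Delta$.
\end{lemma}

\begin{proof}
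Put $\|x\|=\delta(xY,Y)$. Then $\|x\pm x'\|$ and $\|xx'\|$ are at most $\|x\|+\|x'\|$, and $\|x^{-1}\|=\|x\|$. We may assume that $0,1\in X$. Let $R$ be the set of quotients $(x_1-x_2)/(x_3-x_4)$ with $x_i\in X$ and $x_3\ne x_4$.

Suppose that $R+1\subseteq R$ and $XR\subseteq R$. Then $R+u=u(R+1)=R$ for every product $u$ of non-zero elements of $X$. These products span $F$, so $R=F$.

Consequently, if $R\ne F$ there is $\xi\notin R$ with $\|\xi\|\le5\Delta$. The set $X+\xi X\supseteq X$ then has $|X|^2$ elements, each of norm at most $7\Delta$, and we replace $X$ by it. This can happen at most $\log(2K)$ times. So every $z\in F$ has $\|z\|\le4\cdot7^{\log(2K)}\Delta\le32K^3\Delta$.

The mean of $|Y\cap zY|-1$ over $z\in F^*$ is $(|Y|-1)^2/(|F|-1)<|Y|^2/|F|$. Hence some $z\ne0$ has $|Y\cap zY|\le\max(1,|Y|^2/|F|)$, and then $\|z\|\ge\min(\dim Y,\codim Y)$.
\end{proof}

Next we show that $H$ does not concentrate on affine subspaces. The proof combines the sampling idea of Croot and Sisask \cite{CS}, the monotonicity argument of Topkis \cite{Topkis}, and the replace-one argument of Bousquet and Elisseeff \cite{BE}.

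\begin{lemma}\label{lem:noncon}
Let $H\le F^*$ be $K$-spread, with $D\ge4K$, and let $\gamma=10^{-8}K^{-10}$. If $\codim W\ge D/K$, then each coset of $W$ contains at most $|F|^{-\gamma}|H|$ elements of $H$.
\end{lemma}

\begin{proof}
Suppose that $S=H\cap(W+a)$ has size $\rho|H|$ with $\rho>|F|^{-\gamma}$. Put $b=2000K^4$ and $j=2Kb^2$, so that $\rho^j/2\ge|F|^{-1/(2K)}$. For $s\in S^j$, an integer $\theta\ge1$ and $Y\le F$, define
\[
c_s(Y)=\sum_{i=1}^j\delta(Y,s_i^{-1}W),\qquad f_{\theta,s}(Y)=\theta\dim Y-c_s(Y).
\]
Each $f=f_{\theta,s}$ is supermodular: $f(Y+Y')+f(Y\cap Y')\ge f(Y)+f(Y')$.

Suppose that $Y$ maximises $f$, that $Y'$ maximises $f'$, and that $f'-f$ is non-decreasing under inclusion. Then
\[
f'(Y+Y')-f'(Y')\ge f(Y+Y')-f(Y')\ge f(Y)-f(Y\cap Y')\ge0,
\]
so $Y+Y'$ maximises $f'$. It follows that $f_{\theta,s}$ has a largest maximiser $Y_\theta(s)$. It also follows that
\begin{equation}\label{eq:mono}
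Y_\theta(s)\subseteq Y_{\theta+1}(s^*)\quad\text{if $s$ and $s^*$ differ in at most one entry,}
\end{equation}
because $\delta(Y,W')$ and $\dim Y-\delta(Y,W')$ are both non-decreasing in $Y$, for any $W'$.

Let $s,s'\in S^j$ be independent and uniform. Put $y_\theta=\E\dim Y_\theta(s)$ and $u_\theta=\E c_s(Y_\theta(s))$. In the $i$th summand of $c_{s'}(Y_\theta(s))$, apply (\ref{eq:mono}) with $s_i$ replaced by $s'_i$. Using also the maximality of $Y_{\theta+1}(s)$, we obtain
\begin{equation}\label{eq:replace}
\E c_{s'}(Y_\theta(s))\le u_{\theta+1}\le u_\theta+(\theta+1)(y_{\theta+1}-y_\theta).
\end{equation}
Write $Y=Y_\theta(s)$, $Y'=Y_\theta(s')$, $Y''=Y_{\theta+b}(s')$ and $f=f_{\theta,s'}$. By the maximality of $Y''$, supermodularity, and the maximality of $Y'$,
\[
b\,\delta(Y,Y'')\le f(Y'')-f(Y+Y'')\le f(Y\cap Y'')-f(Y)\le f(Y')-f(Y).
\]
Taking expectations and using (\ref{eq:replace}) and $Y'\subseteq Y''$, we get
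\[
\E\delta(Y,Y')\le\frac{\theta+1}b(y_{\theta+1}-y_\theta)+(y_{\theta+b}-y_\theta).
\]
The $y_\theta$ are non-decreasing and lie in $[0,D]$, so the right side sums to at most $3bD$ over $1\le\theta\le b^2$. Fix $\theta\le b^2$ with $\E\delta(Y,Y')\le3D/b$.

By symmetry and Markov's inequality, we can fix $s'$ so that the set
\[
G=\{s\in S^j:\delta(Y_\theta(s),Y')+\delta(Y',Y_\theta(s))\le12D/b\}
\]
has at least $|S|^j/2$ elements. The diagonal action of $H$ on $H^j$ is free, with $|H|^{j-1}$ orbits. So we can fix $s\in G$ such that $X=\{h\in H:hs\in G\}$ has size at least $\rho^j|H|/2\ge|F|^{-1/(2K)}|H|$. As $H$ is $K$-spread, $X$ lies in no proper subfield and $|X|\ge|F|^{1/(2K)}$.

Let $Y=Y_\theta(s)$. For $h\in X$ we have $Y_\theta(hs)=h^{-1}Y$, and so $\delta(hY,Y)=\delta(Y,h^{-1}Y)\le24D/b$. By Lemma \ref{lem:ring},
\begin{equation}\label{eq:small}
\min(\dim Y,\codim Y)\le768K^3D/b<D/(2K).
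\end{equation}

On the other hand, $Y_0=\bigcap_is_i^{-1}W$ contains $X-1$ and has $c_s(Y_0)=0$. So $f_{\theta,s}(Y)\ge\theta\dim Y_0\ge\theta D/(2K)$. This gives $\dim Y\ge D/(2K)$. It also gives $j(\dim Y-\dim W)\le c_s(Y)\le\theta D$, whence $\codim Y\ge D/(2K)$. This contradicts (\ref{eq:small}).
\end{proof}

We now recall two theorems about a non-empty subset $A$ of a finite $\F_p$-space, with $M\ge2$.
\begin{itemize}
\item The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV}: if $a_1+a_2=a_3+a_4$ has at least $|A|^3/M$ solutions in $A$, then some $A'\subseteq A$ has $|A'|\ge M^{-O(1)}|A|$ and $|A'+A'|\le M^{O(1)}|A'|$.
\item The polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}: if $|A+A|\le M|A|$, then $A$ is covered by $M^{O_p(1)}$ cosets of a subspace of size at most $|A|$.
\end{itemize}
Together they give a flattening lemma in the style of \cite{BG}. For a probability measure $\nu$, put $\Ent(\nu)=-\log_p\sum_x\nu(x)^2$.

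\begin{lemma}\label{lem:flat}
There is $C=C(p)\ge1$ with the following property. Let $\nu$ be a probability measure on a finite $\F_p$-space, and put $\Delta=\Ent(\nu*\nu)-\Ent(\nu)+1$. Then some subspace $W$ has $\dim W\le\Ent(\nu)+C\Delta$ and $\Ent(\nu\bmod W)\le C\Delta$.
\end{lemma}

\begin{proof}
Let $M=p^\Delta\ge2$ and $z=\|\nu\|_2^2$, so that $\|\nu*\nu\|_2\ge\sqrt z/M$. Let $\nu'$ be the restriction of $\nu$ to
\[
A=\{x:z/(10M)^2\le\nu(x)\le10Mz\}.
\]
The part of $\nu$ above this range has $\ell^1$-norm at most $1/(10M)$, and the part below it has $\ell^2$-norm at most $\sqrt z/(10M)$. Applying Young's inequality to $(\nu-\nu')*(\nu+\nu')$ gives $\|\nu'*\nu'\|_2\ge\sqrt z/(2M)$.

Hence $a_1+a_2=a_3+a_4$ has at least $M^{-O(1)}z^{-3}$ solutions in $A$. In particular $|A|\ge M^{-O(1)}/z$, while clearly $|A|\le100M^2/z$. The two theorems give a subspace $W$ with $|W|\le|A|$, one of whose cosets contains at least $M^{-O_p(1)}|A|$ elements of $A$. That coset has $\nu$-measure at least $M^{-O_p(1)}$, and the lemma follows.
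\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Let $\nu_i$ be the $2^i$-fold convolution of the uniform measure on $H$. Put $e_i(W)=\Ent(\nu_i\bmod W)$ and $w(W)=\codim W-D/(4K)$. With $C$ as in Lemma \ref{lem:flat}, define
\[
a_0=10^{-8}(4K)^{-10},\qquad a_{i+1}=a_i+a_i(1-a_i)/(2C),
\]
so that $0<a_i<1$. We claim that
\[
e_i(W)\ge a_iw(W)-(2^i-1)\qquad\text{for all }W\le F.
\]
For $i=0$ this is trivial if $w(W)\le0$, and otherwise follows from Lemma \ref{lem:noncon} with $4K$ in place of $K$.

Suppose that it holds for $i$. Fix $W$, and write $a=a_i$, $u=2^i-1$, $w=w(W)$, $e=e_i(W)$ and $\Delta=e_{i+1}(W)-e+1$. Lemma \ref{lem:flat}, applied in $F/W$, gives $W'\supseteq W$ with $w(W')\ge w-e-C\Delta$ and $e_i(W')\le C\Delta$. The inductive hypothesis for $W'$ then gives $2C\Delta\ge a(w-e)-u$. Since $e\ge aw-u$,
\[
e_{i+1}(W)\ge\Bigl(1-\frac a{2C}\Bigr)e+\frac{aw}{2C}-u-1\ge a_{i+1}w-(2u+1),
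\]
proving the claim.

The ratio $a_i/(1-a_i)$ grows by a factor of at least $1+1/(2C)$ at each step. So $a_i\ge1-1/(8K)$ for some $i=O_p(\log K)$. Choose $C_p$ so that $K^{C_p}\ge2^{i+4}K$. As $D\ge K^{C_p}$, the claim with $W=0$ gives $\Ent(\nu_i)\ge D-D/(2K)$.

The $|H|$ dilates by $H$ of a non-trivial character all have the same average over $H$. By Parseval's identity,
\[
|H|\,\beta(H)^{2^{i+1}}\le p^{D-\Ent(\nu_i)}\le|F|^{1/(2K)}.
\]
Since $|H|\ge|F|^{1/K}$, we conclude that $\beta(H)\le|F|^{-1/(2^{i+2}K)}\le|F|^{-1/K^{C_p}}$.
\end{proof}

\section{Cases with no proper covering subspace}

For bounded $K$, Theorem \ref{thm:loglog} gives
\begin{equation}\label{eq:guess}
h_q(n)\ge\log_q(n/d)-O_q(1).
\end{equation}
One might hope that this holds for all $n$ coprime to $q$. It is the bound one would get if the shifts of a vector fell into a random subspace independently. However, it fails badly.

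\begin{theorem}\label{thm:zero}
For all but at most two primes $q\ge11$, there are integers $n$ coprime to $q$ with $h_q(n)=0$ and $n/\ord_n(q)$ arbitrarily large.
\end{theorem}

Call $u\in\F_q$ \emph{suitable} if $-u$ is a non-square, $u+1$ is a non-zero square, and $u\ne1$. Suitable elements exist for $q\ge11$. Indeed, the quadratic character of $1-w^2$ sums to $\pm1$ over $w\in\F_q$, so $1-w^2$ is a non-square for at least $(q-3)/2\ge4$ values of $w$. We may take $u=w^2-1$ for one of these with $w^2\ne2$.

The following lemma rests on the trace criterion of Huang \cite{Huang}, whose short proof we include.

\begin{lemma}\label{lem:zero}
Let $q$ be an odd prime. Let $\ell_1,\ldots,\ell_s\equiv3\pmod4$ be distinct primes, each suitable modulo $q$ and each having $q$ as a primitive root. If the numbers $(\ell_i-1)/2$ are pairwise coprime, then $h_q(\ell_1\cdots\ell_s)=0$.
\end{lemma}

\begin{proof}
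A covering subspace meets each irreducible summand of $\F_q^{\ell_1\cdots\ell_s}$ in a covering subspace of that summand. So it suffices to show that no summand has a covering hyperplane. This is clear for the trivial summand. Any other summand is a field $F=\F_q(H)$, on which $\sigma$ acts by a generator of a group $H$ of order $\prod_{i\in I}\ell_i$, with $I\ne\emptyset$.

Let $E=\F_{q^2}$ and $F_i=\F_{q^{\ell_i-1}}$. The degrees $[F_i:E]$ are pairwise coprime, so
\[
\Tr_{F/E}\Bigl(\prod_{i\in I}h_i\Bigr)=\prod_{i\in I}\Tr_{F_i/E}(h_i)\qquad\text{whenever }h_i^{\ell_i}=1.
\]
If $h_i=1$, the $i$th factor is $(\ell_i-1)/2\in\F_q^*$, which is a square in $E$. Otherwise the factor is a quadratic Gauss period, that is, a root of $X^2+X+(\ell_i+1)/4$. By suitability, this polynomial is irreducible over $\F_q$ and its constant term is a non-zero square. So the factor has square norm, and is again a non-zero square in $E$.

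Thus $\Tr_{F/E}(H)$ consists of non-zero squares. The non-zero elements of $\ker\Tr_{E/\F_q}$ form a coset of $\F_q^*$, so they all have the same quadratic character in $E$. Choose $a\in E^*$ with the opposite character. Then $\Tr_{F/\F_q}(ah)\ne0$ for all $h\in H$. So, for any $b\in F^*$, the hyperplane $\{x:\Tr_{F/\F_q}(bx)=0\}$ misses the orbit of $a/b$.
\end{proof}

To find such primes we follow Heath-Brown \cite{HB}, and use two facts.
\begin{itemize}
\item \cite[Lemma 1]{HB}. Suppose that $16\mid v$, and that $u$ and $(u-1)/2$ are integers coprime to $v$. Then there are $\alpha>1/4$ and $\varepsilon>0$ such that $\Omega(x/\log^2x)$ primes $\ell\le x$ have the following property: $\ell\equiv u\pmod v$, and $m=(\ell-1)/2$ is either prime or a product $p_1p_2$ of two primes with $m^\alpha\le p_1\le m^{1/2-\varepsilon}$.
\item \cite{GM}. Fix $r$ distinct primes. The number of primes $\ell$ modulo which they generate a group of order at most $y$ is $O(y^{1+1/r})$.
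\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $q_1,q_2,q_3\ge11$ be distinct primes; we show that the conclusion holds for one of them. Apply the first fact with $v=16q_1q_2q_3$, taking $u\equiv3\pmod{16}$ to be suitable modulo each $q_i$.

By quadratic reciprocity, each $q_i$ is a non-residue modulo each resulting prime $\ell$. Its order is therefore $2$, $2p_1$, $2p_2$ or $\ell-1$. By the second fact, the first two possibilities occur for $O(x^{1-2\varepsilon})$ primes $\ell\le x$. Likewise, all three orders equal $2p_2$ for only $O(x^{4(1-\alpha)/3})$ primes $\ell\le x$. Both bounds are $o(x/\log^2x)$, so some $q=q_i$ is a primitive root for infinitely many of our primes $\ell$.

The least prime factor of $(\ell-1)/2$ tends to infinity with $\ell$. So, for any $s$, we can choose $\ell_1,\ldots,\ell_s$ as in Lemma \ref{lem:zero}. Their product $n$ has $h_q(n)=0$ and $\ord_n(q)=2\prod_i\frac{\ell_i-1}2<n/2^{s-1}$.
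\end{proof}

\section{Conclusion}

We have shown that the bound $h_q(n)\le\log_qn$ is asymptotically sharp whenever $\ord_n(q)\le(\log n)^{1+\kappa}$. We do not know whether this remains true throughout the range $\ord_n(q)=n^{o(1)}$. Theorem \ref{thm:zero} disproves (\ref{eq:guess}) for all but finitely many primes $q$, but we have neither proved nor disproved it for $q=2$. It also remains to decide whether the term $\log_q\log(2c)$ in Theorem \ref{thm:loglog} is needed, and which value $h_q(n)$ takes when the two bounds in Theorem \ref{thm:exact} differ.

\begin{thebibliography}{99}
\bibitem{AGJ} J. Aaronson, C. Groenland and T. Johnston, Cyclically covering subspaces in $\F_2^n$, \emph{J. Combin. Theory Ser. A} 181 (2021); arXiv:1903.10613.
\bibitem{ADMPT} N. Alon, M. Dietzfelbinger, P. B. Miltersen, E. Petrank and G. Tardos, Linear hash functions, \emph{J. ACM} 46 (1999).
\bibitem{BC} J. Bourgain and M.-C. Chang, A Gauss sum estimate in arbitrary finite fields, \emph{C. R. Math. Acad. Sci. Paris} 342 (2006).
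\bibitem{BG} J. Bourgain and A. Gamburd, Uniform expansion bounds for Cayley graphs of $\mathrm{SL}_2(\F_p)$, \emph{Ann. of Math.} 167 (2008).
\bibitem{BKT} J. Bourgain, N. Katz and T. Tao, A sum-product estimate in finite fields, and applications, \emph{Geom. Funct. Anal.} 14 (2004).
\bibitem{BE} O. Bousquet and A. Elisseeff, Stability and generalization, \emph{J. Mach. Learn. Res.} 2 (2002).
\bibitem{CER} P. Cameron, D. Ellis and W. Raynaud, Smallest cyclically covering subspaces of $\F_q^n$, and lower bounds in Isbell's conjecture, \emph{European J. Combin.} 81 (2019); arXiv:1810.03485.
\bibitem{CS} E. Croot and O. Sisask, A probabilistic technique for finding almost-periods of convolutions, \emph{Geom. Funct. Anal.} 20 (2010).
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, Marton's conjecture in abelian groups with bounded torsion, arXiv:2404.02244.
\bibitem{GM} R. Gupta and M. R. Murty, A remark on Artin's conjecture, \emph{Invent. Math.} 78 (1984).
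\bibitem{HB} D. R. Heath-Brown, Artin's conjecture for primitive roots, \emph{Quart. J. Math. Oxford} 37 (1986).
\bibitem{Huang} J. Huang, On trivial cyclically covering subspaces of $\F_q^n$, \emph{Finite Fields Appl.} (2024).
\bibitem{LY} Y. Li and P. Yuan, Cyclically covering subspaces and additive perfect codes, arXiv:2611.13044.
\bibitem{LYLZ} Y. Li, P. Yuan, S. Li and Y. Zeng, On cyclically covering subspaces of $\F_q^n$, arXiv:2602.04558.
\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, Cambridge University Press, 1997.
\bibitem{SSV} M. Saks, A. Srinivasan and R. Valieva, Concentration from product moments via an additional element of randomness, arXiv:2608.04125.
\bibitem{SMZ} Sun, Ma and Zeng, \emph{Finite Fields Appl.} (2025); results quoted as reported in \cite{LYLZ,WS}.
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
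\bibitem{Topkis} D. M. Topkis, Minimizing a submodular function on a lattice, \emph{Oper. Res.} 26 (1978).
\bibitem{WS} X. Wang and M. Shi, Cyclic codes and cyclically covering subspaces, arXiv:2607.24351.
\end{thebibliography}

\end{document}
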